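# On the gradient conjecture in normed spaces: Directional convergence for steepest descent trajectories of definable potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine for which Schatten norms steepest descent satisfies Thom's gradient conjecture and the gradient conjecture at infinity. For $1<p<\infty$, every steepest descent trajectory of a locally Lipschitz potential definable in an o-minimal structure has a limit direction, whether it converges or escapes to infinity. The same holds for the $\ell^p$-norms with $1<p<\infty$ and for all definable norms that are strongly convex or real analytic. These results follow from an alignment estimate valid for every definable norm.

For the spectral and the nuclear norm both conjectures fail, even for polynomials and along trajectories whose descent direction is unique at all times. In particular, the continuous-time, momentum-free form of the Muon optimizer need not converge in direction on a homogeneous model with exponential loss.

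## 1 Introduction and main result

Thom's gradient conjecture asks whether a convergent gradient trajectory approaches its limit from a definite direction. The gradient conjecture at infinity asks the same about a trajectory that escapes. For the Euclidean norm, Do, Jentzen, and Kuckuck [6] proved both for all definable $C^1$-potentials.

Several widely used optimization methods follow the direction of steepest descent for a different norm. Sign descent uses the $\ell^\infty$-norm and Muon [15] uses the spectral norm; see [1]. This article settles the two conjectures for a large class of norms, including the whole Schatten scale.

We write $|\cdot|$ and $\langle\cdot,\cdot\rangle$ for the Euclidean (or Frobenius) norm and scalar product. The symbol $\|\cdot\|$ denotes a norm on $\mathbb R^n$, with closed unit ball $B$ and dual norm $\|\cdot\|_*$. The Clarke subdifferential of $F$ is $\partial F$. *Definable* refers to a fixed o-minimal structure on the real field.

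### 1.1 Directional convergence of steepest descent (SD) trajectories

**Definition 1.1.** Let $U\subseteq\mathbb R^n$ be open, let $F\colon U\to\mathbb R$ be locally Lipschitz, and let $t_*\in(0,\infty]$. A locally absolutely continuous curve $\theta\colon[0,t_*)\to U$ that is not eventually constant is an *SD trajectory* of $F$ if, for almost all $t$ with $\theta'(t)\ne0$, there is $g\in\partial F(\theta(t))\setminus\{0\}$ with
$$\langle g,\theta'(t)\rangle=-\|g\|_*\,\|\theta'(t)\|.$$

The speed is not prescribed. The definition thus covers the standard flow $\|\theta'\|=\|g\|_*$, the normalized flow, and arbitrary learning rate schedules.

**Theorem 1.2.** *Let $U\subseteq\mathbb R^n$ be open, let $F\colon U\to\mathbb R$ be locally Lipschitz and definable, and let $\|\cdot\|$ be a definable norm of one of the following types:*

- *(a) $\|x\|=(\operatorname{tr}|Lx|^p)^{1/p}$, where $1<p<\infty$ and $L$ is an injective linear map into a space of real symmetric matrices;*
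- *(b) strongly convex, that is, $1-\|(z+v)/2\|\ge c\|z-v\|^2$ for some $c>0$ and all $z,v\in B$;*
- *(c) real analytic on $\mathbb R^n\setminus\{0\}$.*

*Let $\theta$ be an SD trajectory of $F$. Then*

- *(i) either $\theta$ has finite length, and hence a limit $\vartheta$, or $|\theta(t)|\to\infty$ as $t\to t_*$, in which case we set $\vartheta=0$;*
- *(ii) the direction $|\theta(t)-\vartheta|^{-1}(\theta(t)-\vartheta)$ converges as $t\to t_*$;*
- *(iii) for type (b), and for type (a) with $p\le2$, this direction traces a curve of finite length near $t_*$.*

The proof is completed in Subsection 5.2. In (a), $|Lx|$ is the matrix absolute value. Diagonal matrices give the $\ell^p$-norms. The map $X\mapsto2^{-1/p}\left(\begin{smallmatrix}0&X\\X^{\mathsf T}&0\end{smallmatrix}\right)$ gives the Schatten $p$-norm of rectangular matrices, and block diagonal matrices give $\ell^p$-sums of such norms.

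Every o-minimal structure has an o-minimal expansion containing $\exp$ [20], so definability of the norm is no restriction in (a). The theorem also applies to an analytic potential and a trajectory converging in its domain, by restriction to a small ball.

### 1.2 Earlier work and what is new

For analytic potentials, Thom's conjecture was proved by Kurdyka, Mostowski, and Parusiński [17]. Kurdyka and Parusiński [18] treated polynomially bounded structures, and Grandjean [9] treated semialgebraic potentials at infinity. The article [6] covers all o-minimal structures and, at finite points, Hölder continuous Riemannian metrics. These results do not apply to a general norm. Writing SD as a gradient flow requires a metric that depends on the direction of the gradient, and this metric need not be continuous at the limit point or uniformly elliptic.

The question is prominent in the theory of implicit bias. For homogeneous networks and the Euclidean norm, Lyu and Li [19] identified the limit points of the direction as KKT points of a margin problem, and Ji and Telgarsky [14] proved that the direction converges. For other norms, margin maximization is known for linear models [7, 12]. Tsilivis, Vardi, and Kempe [21] describe the limit points of the direction for homogeneous models, without showing that there is only one. Gronich and Vardi [11] extend this analysis, and take directional convergence as a hypothesis when they treat momentum methods. For convex homogeneous functionals with a simple ground state, see Hynd and Lindgren [13].

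We know of no earlier theorem giving directional convergence for general nonconvex definable potentials in a non-Hilbertian norm. We also know of no earlier counterexample in which the descent direction is unique.

Our proof rests on the central construction of [6, Sections 2–5]. There the energy is reparametrized in a radius-dependent way, refining Kurdyka's argument [16]. The resulting radial error is bounded by definable choice, and a weight turns the reparametrized energy into a bounded Lyapunov-type function. Lemmas 3.1, 3.2, and 4.1 below are versions of these three steps. What is new is a way to carry them out without a scalar product, the passage from the resulting estimate to convergence for degenerate norms, and the counterexamples.

### 1.3 Alignment for arbitrary norms and counterexamples for the spectral and the nuclear norm

We first put an SD trajectory $\theta$ into a normal form.

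- If $\theta$ has infinite length, set $\vartheta=0$, $f=-F$, and $s(t)=1+\|\theta(0)\|+\int_0^t\|\theta'\|$.
- If $\theta$ has finite length and limit $\vartheta$, set $f=F(\vartheta+\cdot)$ and $s(t)=\int_t^{t_*}\|\theta'\|$.

In both cases $x(s(t))=\theta(t)-\vartheta$ defines a Lipschitz curve $x$ with $\|x(s)\|\le s$. By *the end* we mean $s\to\infty$ in the first case and $s\to0$ in the second. The function $t\mapsto s(t)$ maps null sets, and the set where its derivative vanishes, to null sets. Hence, for almost all $s$, we have $\|x'(s)\|=1$ and the set
$$G(s)=\{g\in\partial f(x(s))\setminus\{0\}:\langle g,x'(s)\rangle=\|g\|_*\}$$
is nonempty. The *misalignment* of the trajectory is
$$\mathcal E(s)=\sup_{g\in G(s)}\Bigl(1-\frac{\langle g,x(s)\rangle}{s\,\|g\|_*}\Bigr)\in[0,2].$$
It is measurable, being a definable function of $(s,x(s),x'(s))$.

**Theorem 1.3.** *Let $\|\cdot\|$ be any definable norm, let $F$ be locally Lipschitz and definable, and let $x$ be the normal form of an SD trajectory of $F$. Then*

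- *(i) $\int\sqrt{\mathcal E(s)}\,\frac{ds}{s}<\infty$, and*
- *(ii) $\|x(s)\|/s\to1$ at the end.*

This is proved in Subsection 4.2. It includes sign descent and spectral descent, but for those norms it does not imply convergence of the direction.

There is one trivial obstruction. Suppose the unit sphere contains a segment $[v_1,v_2]$, and let $-F$ be a supporting linear functional at its midpoint. Alternating between the velocities $v_1$ and $v_2$ on the time intervals $[k!,(k+1)!]$ gives an SD trajectory with no limit direction. This example relies on ties between descent directions. The next theorem gives a failure that no tie-breaking rule can remove.

Call a square matrix *regular* for the spectral norm if it is invertible, and *regular* for the nuclear norm if its largest singular value is simple. Near a regular gradient the SD direction is unique and depends analytically on the gradient. Up to sign it is the polar factor in the first case and the leading singular pair in the second. A trajectory along which the gradient is regular is therefore determined by its initial point, up to parametrization.

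**Theorem 1.4.** *Let $\|\cdot\|$ be the spectral or the nuclear norm. Then*

- *(i) there are $d\le5$, a homogeneous polynomial $q$ of degree $9$ on $\mathbb R^{d\times d}$, and an SD trajectory $\theta$ of $F=\exp(-q)$ with $q(\theta(t))\to\infty$, and*
- *(ii) there are $d\le4$, a polynomial $F$ on $\mathbb R^{d\times d}$, and an SD trajectory $\theta$ of $F$ converging to the critical point $0$,*

*such that, in each case, $\nabla F$ is regular along $\theta$ and the accumulation points of $\theta/|\theta|$ form a circle.*

This is proved in Subsection 6.2. The trajectory in (i) is also an SD trajectory of the polynomial $-q$. Thus the two conjectures hold for the Schatten $p$-norms, and for the $\ell^p$-norms, exactly when $1<p<\infty$. For $\ell^1$ and $\ell^\infty$ the failure shown here relies on ties. We do not decide whether it can occur for these two norms without ties.

### 1.4 Facts on definable sets and subgradients

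We use the following standard facts; see [4].

- *Definable choice.* A definable family of nonempty sets has a definable selection.
- *Cell decomposition.* For each $k$, the domain of finitely many definable functions splits into finitely many $C^k$ cells on which the functions are $C^k$ and have constant signs.
- *Monotonicity.* A definable function of one variable is piecewise monotone, and the number of pieces is bounded in a definable family. In particular, it has one-sided limits, and its derivative is integrable if the function is bounded.

If $f$ is locally Lipschitz and definable, then the graph of $\partial f$ is definable. Moreover, for every locally absolutely continuous curve $y$ in the domain of $f$ and almost all $t$,
$$(f\circ y)'(t)=\langle g,y'(t)\rangle\qquad\text{for all }g\in\partial f(y(t)).\tag{1.1}$$
This is the chain rule [5, Theorem 5.8], which is based on [2].

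### 1.5 Consequences for the training of neural networks

The empirical risk of a network is locally Lipschitz and definable whenever its activation and loss functions are. This includes ReLU networks with biases and the logistic, exponential, and cross-entropy losses. Theorem 1.2 therefore gives the following.

**Corollary 1.5.** *Let $F$ be the empirical risk of such a network, let $1<p<\infty$, and equip the parameters with the $\ell^p$-norm or with the $\ell^p$-sum of the Schatten $p$-norms of the layers. Then every SD trajectory of $F$ either converges, or escapes to infinity and converges in direction.*

For these norms the limit points studied in [21] reduce to a single limit. For the spectral norm they need not. Indeed, $\exp(-q)$ in Theorem 1.4 is the exponential loss of a homogeneous model on one correctly classified sample. This model is a polynomial rather than a standard layered architecture. Momentum and discrete time steps are not treated here.

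### 1.6 Outline of the proof and organization

We use arc length, rather than the norm, as the radial variable. The curve $z(s)=x(s)/s$ stays in $B$ and satisfies
$$sz'(s)=x'(s)-z(s).\tag{1.2}$$
This is a Frank–Wolfe flow with a time-dependent objective; compare the link between normalized SD and Frank–Wolfe in [22]. Its dissipation is proportional to the misalignment.

Section 2 shows that, along a definable curve in $B$, a unit covector varies at a rate controlled by the square root of its misalignment. This needs no smoothness or strict convexity of the norm, and it replaces the Riemannian Cauchy–Schwarz inequality. Section 3 constructs the energy transformations, and Section 4 proves Theorem 1.3. Section 5 deduces Theorem 1.2. Section 6 is independent of the rest and proves Theorem 1.4.

## 2 Square-root bounds for definable curves in the unit ball

The lemma of this section is used in both proofs of Section 3. It combines Glaeser's inequality for nonnegative functions [8] with the Yomdin–Gromov reparametrization of curves [10].

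Let $\Omega=\{(r,e):r\in I,\ a(r)<e<b(r)\}$ be an open cell in $\mathbb R^2$. An *energy coordinate* on $\Omega$ is a definable $C^2$-function $Z$ with $\partial_eZ>0$ such that each $Z(r,\cdot)$ maps $(a(r),b(r))$ onto $(0,1)$.

**Lemma 2.1.** *There is $C>0$, depending only on the norm, with the following property. Let $D\subseteq\mathbb R^2$ and $\zeta\colon D\to B$ be definable. Then $D$ is the union of a definable set of dimension at most one and finitely many open cells. On each of these cells $\zeta$ is $C^1$, and there is an energy coordinate $Z$ with*
$$|\langle\xi,\partial_e\zeta\rangle|\le C\,\partial_eZ\,\sqrt{1-\langle\xi,\zeta\rangle}\qquad\text{whenever }\|\xi\|_*=1.\tag{2.1}$$

*Proof.* By cell decomposition it suffices to treat an open cell on which $\zeta$ is $C^3$ and one of two alternatives holds. Either $\partial_e\zeta=0$, and then any energy coordinate will do. Or, for some index $k$ and some sign, the function $u=\pm\zeta_k$ satisfies $\partial_eu>0$ and $\partial_eu\ge|\partial_e\zeta_j|$ for all $j$.

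In the second case, fix $r$ and write $\zeta=\gamma(u)$ with $u\in(\alpha(r),\beta(r))$. After a further decomposition, all $\gamma_j''$ and $\gamma_j'''$ have constant signs, and $\alpha,\beta$ are $C^2$. Put $d=\min\{u-\alpha,\beta-u\}$. We have $|\gamma_j'|\le1$, and $|\gamma_j''|$ is monotone. Integrating $\gamma_j''$ on the side of $u$ where $|\gamma_j''|$ is larger gives $|\gamma_j''(u)|\le2/d$.

Let $\|\xi\|_*=1$ and $\varphi=1-\langle\xi,\gamma\rangle$. Then $\varphi\ge0$ because $\gamma$ takes values in $B$. On $[u-d/2,u+d/2]$ we have $|\varphi'|\le C_1$ and $|\varphi''|\le C_1/d$, where $C_1$ depends only on the norm. Apply Taylor's formula with a step of length $d|\varphi'(u)|/(2C_1)\le d/2$ in the direction in which $\varphi$ decreases. This yields
$$0\le\varphi(u)-\frac{d\,\varphi'(u)^2}{2C_1}+\frac{d\,\varphi'(u)^2}{8C_1},\qquad\text{so}\qquad\varphi'(u)^2\le\frac{3C_1\varphi(u)}{d}.$$
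Now set
$$Z=\frac12+\frac{\sqrt{u-\alpha}-\sqrt{\beta-u}}{2\sqrt{\beta-\alpha}}.$$
This is an energy coordinate, and $\partial_uZ\ge\bigl(4\sqrt{(\beta-\alpha)d}\bigr)^{-1}$. Since $\beta-\alpha$ is at most the Euclidean diameter of $B$, inequality (2.1) follows. ∎

**Corollary 2.2.** *Let $z$ be a definable curve in $B$, defined on an interval. Then there is an integrable function $k\ge0$ such that, outside a finite set, $|\langle\xi,z'\rangle|\le k\sqrt{1-\langle\xi,z\rangle}$ whenever $\|\xi\|_*=1$.*

*Proof.* Apply Lemma 2.1 to $\zeta(r,e)=z(e)$, fix a generic $r$, and take $k=C\,\partial_eZ(r,\cdot)$ on each cell. ∎

## 3 Construction of the energy transformations and bounds for their radial derivatives

In this section and the next, $f$ is a locally Lipschitz definable function on an open set $O\subseteq\mathbb R^n$, and $C$ is the constant of Lemma 2.1. We fix one of the ends $s\to0$ and $s\to\infty$. A *terminal interval* is accordingly an interval $(0,s_1)$ or $(s_1,\infty)$ with $s_1>0$.

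Consider the definable set
$$\Sigma=\{(s,z,g):s>0,\ z\in B,\ sz\in O,\ g\in\partial f(sz)\setminus\{0\}\}$$
and, on it, the functions
$$e=f(sz),\qquad\lambda=\|g\|_*,\qquad\xi=g/\lambda,\qquad\varepsilon=1-\langle\xi,z\rangle\in[0,2].$$
We say that $(s,z,g)$ *lies over* $(s,e)$, and we let $D\subseteq\mathbb R^2$ be the set of pairs $(s,e)$ that arise in this way.

### 3.1 Lower bounds for the energy derivative

**Lemma 3.1.** *There is a terminal interval $J$ such that $D\cap(J\times\mathbb R)$ is covered by finitely many graphs of definable $C^1$-functions $a\colon J\to\mathbb R$ and finitely many open cells $\Omega$ with base $J$. Each such cell carries an energy coordinate $Z$ with*
$$1\le2C\,s\lambda\sqrt\varepsilon\;\partial_eZ\tag{3.1}$$
*at all points of $\Sigma$ lying over $\Omega$.*

*Proof.* Let $\mu(s,e)$ be the infimum of $s\lambda\sqrt\varepsilon$ over the points of $\Sigma$ lying over $(s,e)\in D$. This function is definable.

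We first show that $\{\mu=0\}$ has empty interior. Otherwise it contains a segment $\{s\}\times(e_0,e_1)$. For $(r,e)\in(0,1)\times(e_0,e_1)$ choose definably a point $(s,\zeta(r,e),g(r,e))$ lying over $(s,e)$ with $s\lambda\sqrt\varepsilon<r$. Apply Lemma 2.1 to $\zeta$, and let $N$ be the number of open cells obtained. Differentiate $f(s\zeta)=e$ using (1.1). For all but finitely many $r$ and almost all $e$ we get
$$1=s\lambda\langle\xi,\partial_e\zeta\rangle\le C\,s\lambda\sqrt\varepsilon\;\partial_eZ.\tag{3.2}$$
The right side is at most $Cr\,\partial_eZ$. Integration in $e$ gives $e_1-e_0\le CNr$, which is false for small $r$.

So, up to a set of dimension at most one, $D$ is a finite union of open cells on which $\mu$ is continuous and positive. On each of them choose definably a point $(s,\zeta(s,e),g(s,e))$ lying over $(s,e)$ with $s\lambda\sqrt\varepsilon<2\mu$. Apply Lemma 2.1 with $r=s$. On each resulting cell, (3.2) gives $1\le2C\mu\,\partial_eZ$ for almost all $e$, and then everywhere by continuity. This implies (3.1).

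Over a small enough terminal interval $J$, the leftover set of dimension at most one is a finite union of $C^1$ graphs, and each open cell either has a base containing $J$ or does not meet $J\times\mathbb R$. ∎

### 3.2 Bounds for the radial derivative

On a graph from Lemma 3.1 put $\sigma=a'$. On a cell put $\sigma=-\partial_sZ/\partial_eZ$, the slope of the level curves of $Z$.

**Lemma 3.2.** *After shrinking $J$, there is a definable $C^1$-function $\delta\colon J\to(0,\frac18]$ with $\int_J\delta(s)\,\frac{ds}s<\infty$ such that*
$$\Bigl|\frac\sigma\lambda-(1-\varepsilon)\Bigr|\le\delta(s)\sqrt\varepsilon\tag{3.3}$$
*at all points of $\Sigma$ lying over any of the graphs or cells.*

*Proof.* Fix one graph or cell, and consider only points of $\Sigma$ lying over it. Let $M(s)$ be the least nonnegative number that can replace $\delta(s)$ in (3.3) at all such points with first coordinate $s$. Put $M(s)=\infty$ if there is no such number. We claim that $M(s)/s$ is finite and integrable on a terminal interval.

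The function $M$ is definable, so we may assume that $M>0$ on $J$. Choose a definable curve $s\mapsto(s,z(s),g(s))$ along which
$$|\sigma/\lambda-(1-\varepsilon)|>\min\{M/2,1\}\sqrt\varepsilon.\tag{3.4}$$
Put $e(s)=f(sz(s))$. By (1.1), almost everywhere,
$$e'/\lambda=\langle\xi,z+sz'\rangle=1-\varepsilon+s\langle\xi,z'\rangle.$$
Corollary 2.2 provides an integrable $k$ with $|e'/\lambda-(1-\varepsilon)|\le sk\sqrt\varepsilon$.

On a graph we have $e'=\sigma$. On a cell, the function $y(s)=Z(s,e(s))$ is bounded and definable, so $y'$ is integrable. Since $y'=\partial_eZ\,(e'-\sigma)$, inequality (3.1) gives
$$|e'-\sigma|/\lambda\le2Cs|y'|\sqrt\varepsilon.$$
In both cases there is an integrable $k_1$ with $|\sigma/\lambda-(1-\varepsilon)|\le sk_1\sqrt\varepsilon$ almost everywhere. Comparison with (3.4) shows that $\min\{M/2,1\}\le sk_1$ almost everywhere.

As $1/s$ is not integrable at the end, $M\ge2$ cannot hold on a terminal interval. By o-minimality $M<2$ on a terminal interval, and there $M/s\le2k_1$ almost everywhere. This proves the claim.

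Let $\delta$ be the sum of $s/(1+s^2)$ and the finitely many functions $M$. It is definable, so it is $C^1$ near the end and has a limit there. The limit is zero because $\delta/s$ is integrable. Shrinking $J$ gives $\delta\le\frac18$. ∎

## 4 A Lyapunov-type estimate and alignment for arbitrary norms

Along a trajectory, $Z$ increases when the misalignment is large compared with $\delta^2$. When the misalignment is small, $Z$ may decrease quickly. Following [6, Section 5], we damp this loss with a weight.

### 4.1 A pointwise estimate for the weighted energy

On a cell from Lemma 3.1 define
$$\omega=\bigl(1+(s\,\delta\,\partial_sZ)^2\bigr)^{-1/2}\in(0,1].$$
This is a definable $C^1$-function. Put $c=1/(4C+2)$.

**Lemma 4.1.** *At every point of $\Sigma$ lying over the cell,*
$$s\,\omega\,(\partial_sZ+\lambda\,\partial_eZ)\ge c\sqrt\varepsilon-2\delta.$$

*Proof.* Put $\rho=\sigma/\lambda$ and $\Lambda=s\,\omega\,\lambda\,\partial_eZ>0$. The left side equals $\Lambda(1-\rho)$. By (3.3), we have $|\rho|\le2$ and $1-\rho\ge\varepsilon-\delta\sqrt\varepsilon$. Moreover,
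$$\Lambda^{-2}=(s\lambda\,\partial_eZ)^{-2}+\delta^2\rho^2.$$
Together with (3.1) this gives
$$\delta|\rho|\le\Lambda^{-1}\le2C\sqrt\varepsilon+2\delta.$$

If $\sqrt\varepsilon\ge2\delta$, then $1-\rho\ge\varepsilon/2$ and $\Lambda^{-1}\le(2C+1)\sqrt\varepsilon$. Hence $\Lambda(1-\rho)\ge c\sqrt\varepsilon$.

If $\sqrt\varepsilon<2\delta$, then $\rho\ge1-\varepsilon-\delta\sqrt\varepsilon\ge\frac12$, so $\Lambda\le2/\delta$. Also $1-\rho\ge\varepsilon-\delta\sqrt\varepsilon\ge-\delta^2/4$. Hence $\Lambda(1-\rho)\ge-\delta/2$. This suffices because $c\sqrt\varepsilon\le\delta$. ∎

### 4.2 Integrability of the square root of the misalignment

*Proof of Theorem 1.3.* Put $z(s)=x(s)/s$ and $e(s)=f(x(s))$. Take $J$ as in Lemma 3.2 and contained in the domain of $x$. For almost all $s\in J$ and all $g\in G(s)$, the point $(s,z(s),g)$ belongs to $\Sigma$ and lies over $(s,e(s))$. By (1.1) it satisfies $e'(s)=\lambda$. Since $\mathcal E\le2$, it is enough to bound the integral in (i) over those $s\in J$ for which $(s,e(s))$ belongs to one given graph or cell.

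*Graphs.* Almost everywhere on the set $\{e=a\}$ we have $e'=a'$, that is, $\lambda=\sigma$. Then (3.3) gives $\varepsilon\le\delta\sqrt\varepsilon$. So $\sqrt{\mathcal E}\le\delta$ almost everywhere on this set, and its contribution is finite.

*Cells.* Let $E(s,\cdot)$ be the inverse of $Z(s,\cdot)$, and put $w(s,u)=\omega(s,E(s,u))$ for $u\in(0,1)$. The functions $w(\cdot,u)$ form a definable family with values in $(0,1]$. Their total variations are therefore bounded by a constant $N$, and
$$\int_J\int_0^1|\partial_sw(s,u)|\,du\,ds\le N.\tag{4.1}$$

Fix $\eta\in(0,\frac12)$. Let $\tilde e(s)$ be the point of $[E(s,\eta),E(s,1-\eta)]$ nearest to $e(s)$, and put $y(s)=Z(s,\tilde e(s))$. The function $y$ is locally Lipschitz. On the open set $A_\eta=\{\eta<y<1-\eta\}$ it equals $Z(s,e(s))$, and $y'=0$ almost everywhere outside $A_\eta$.

The Lyapunov-type function is
$$Q(s,u)=\int_\eta^uw(s,u')\,du',$$
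which takes values in $[0,1]$ for $\eta\le u\le1-\eta$. Differentiate $Q(s,y(s))$ and integrate over a compact interval $J'\subseteq J$. By (4.1),
$$\int_{J'}w(s,y(s))\,y'(s)\,ds\le1+N.$$
Almost everywhere on $A_\eta$ we have $y'=\partial_sZ+\lambda\,\partial_eZ$. Apply Lemma 4.1 and take the supremum over $g\in G(s)$. This gives
$$c\int_{A_\eta\cap J'}\sqrt{\mathcal E}\,\frac{ds}s\le1+N+2\int_J\delta\,\frac{ds}s.$$
The right side does not depend on $\eta$ or $J'$. As $\eta\to0$, the sets $A_\eta$ increase to the set of all $s$ with $(s,e(s))$ in the cell. Monotone convergence proves (i).

For (ii), note that $0\le1-\|z\|\le\mathcal E\le\sqrt{2\mathcal E}$ almost everywhere. As a function of $\log s$, the quantity $1-\|z\|$ is thus integrable on a half-line. By (1.2) it is also $2$-Lipschitz in $\log s$. Hence it tends to zero. ∎

## 5 Directional convergence

For $p>2$ the misalignment does not control the square of the full velocity in (1.2). We show that it does control the velocity of a suitable injective image of $z$, and that this is enough.

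### 5.1 Injective maps controlled by the misalignment

Call $(v,\xi)$ a *dual pair* if $\|v\|=\|\xi\|_*=\langle\xi,v\rangle=1$.

**Proposition 5.1.** *Let $\|\cdot\|$ be of type (a), (b), or (c). Then there are $K>0$ and a $C^1$-map $V$ from $\mathbb R^n\setminus\{0\}$ to a Euclidean space, injective on the unit sphere, such that*
$$|DV(z)(v-z)|^2\le K\bigl(1-\langle\xi,z\rangle\bigr)\tag{5.1}$$
*for all dual pairs $(v,\xi)$ and all $z$ with $\frac12\le\|z\|\le1$. For type (b), and for type (a) with $p\le2$, the map $V$ can be taken linear and injective.*

*Proof.* Write $\varepsilon=1-\langle\xi,z\rangle$.

*Type (b).* We have
$$c\|z-v\|^2\le1-\|(z+v)/2\|\le1-\langle\xi,(z+v)/2\rangle=\varepsilon/2.$$
So the identity map works.

*Type (a).* Let $k$ be the least nonnegative integer with $2k\ge p-2$, and put $V(z)=(Lz)^{2k+1}$. This map is injective, and it is linear if $p\le2$.

Put $\psi(a)=|a|^p/p$, $A=Lz$, and $M=Lv$. The norm is differentiable at $v$, so $\langle\xi,z\rangle=\operatorname{tr}(\psi'(M)A)$. Therefore
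$$\Delta:=\operatorname{tr}\bigl[\psi(A)-\psi(M)-\psi'(M)(A-M)\bigr]=\frac{\|z\|^p-1}p+\varepsilon\le\varepsilon.$$
We expand $\Delta$ as in the usual proof of Klein's inequality [3]. Let $(u_i)$ and $(w_j)$ be orthonormal eigenbases of $A$ and $M$, with eigenvalues $a_i,m_j\in[-1,1]$, and put $\pi_{ij}=\langle u_i,w_j\rangle^2$. Taylor's formula gives
$$\Delta=\sum_{i,j}\pi_{ij}\,(m_j-a_i)^2\int_0^1\tau\,\psi''\bigl(a_i+\tau(m_j-a_i)\bigr)\,d\tau.$$

Almost everywhere on $[-1,1]$ we have $\psi''(a)\ge(p-1)a^{2k}$. Also, $\int_0^1\tau|P(\tau)|\,d\tau$ is a norm on the polynomials $P$ of degree at most $2k$, so it dominates a fixed multiple of $|P(0)|$. Hence, for some $\kappa>0$ depending only on $p$,
$$\varepsilon\ge\kappa\sum_{i,j}\pi_{ij}\,a_i^{2k}(m_j-a_i)^2=\kappa\,|A^k(M-A)|^2.$$
Finally,
$$DV(z)(v-z)=\sum_{j=0}^{2k}A^j(M-A)A^{2k-j}.$$
In each term one of the two exponents is at least $k$. Since $A$ has operator norm at most one and $M-A$ is symmetric, each term has Frobenius norm at most $|A^k(M-A)|$. This proves (5.1).

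*Type (c).* The unit sphere contains no segment, since otherwise the norm would be constant on a whole line by analyticity. So $\Psi=\frac12\|\cdot\|^2$ is strictly convex, and $V=\nabla\Psi$ is injective. We have $\xi=\nabla\Psi(v)$.

Write $v=z+\ell w$ with $|w|=1$ and $\ell\ge0$. If $\ell$ is bounded below, then so is $\varepsilon$, by strict convexity and compactness. It thus suffices to treat small $\ell$. Put $h(\tau)=\langle\nabla^2\Psi(z+\tau w)w,w\rangle\ge0$. Then
$$\varepsilon\ge\Psi(z)-\Psi(v)-\langle\xi,z-v\rangle=\int_0^\ell\tau h(\tau)\,d\tau.$$
The analytic function $h$ does not vanish identically. By compactness there are $k\in\mathbb N$ and $c_0>0$, independent of $z$ and $w$, with $\max_{j\le k}|h^{(j)}(0)|\ge c_0$. Taylor's formula and the equivalence of norms on polynomials give
$$\int_0^\ell\tau h(\tau)\,d\tau\ge c_1\ell^2\sum_{j\le k}|h^{(j)}(0)|\,\ell^j-c_2\ell^{k+3}$$
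with uniform constants $c_1,c_2>0$. The sum is at least $c_0\ell^k$, so for small $\ell$ the last term can be absorbed, and $\varepsilon\ge\frac12c_1\ell^2h(0)$. Since $\nabla^2\Psi(z)$ is bounded and positive semidefinite, $|\nabla^2\Psi(z)(v-z)|^2$ is at most a constant times $\ell^2h(0)$. This proves (5.1). ∎

### 5.2 Existence of the limit direction

*Proof of Theorem 1.2.* Let $x$ be the normal form of $\theta$ and put $z(s)=x(s)/s$. By Theorem 1.3(ii), $\|z\|\to1$ at the end. In particular, a trajectory of infinite length escapes to infinity. This proves (i).

Let $V$ be as in Proposition 5.1. For almost all $s$ and all $g\in G(s)$, the pair $(x'(s),g/\|g\|_*)$ is a dual pair. Near the end, (1.2) and (5.1) therefore give
$$\Bigl|\frac d{ds}V(z(s))\Bigr|\le\frac{\sqrt{K\mathcal E(s)}}s.$$
By Theorem 1.3(i), the curve $V\circ z$ has finite length near the end, and so it converges. All accumulation points of $z$ lie on the unit sphere and have the same image under $V$. Hence $z$ converges to a point of the unit sphere. As $z$ is a positive multiple of $\theta-\vartheta$, this proves (ii).

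If $V$ is linear and injective, then $z$ itself has finite length near the end. It stays away from the origin, so $z/|z|$ has finite length there too. This proves (iii). ∎

## 6 Spiralling trajectories for the spectral and the nuclear norm

We construct a spiral of symmetric $3\times3$ matrices whose velocity has rank one. We then find a function whose gradient along the spiral is positive semidefinite, with kernel equal to the range of the velocity. All four examples are built from this function.

### 6.1 A spiral with velocity of rank one

On symmetric $3\times3$ matrices $Y$ we use the linear coordinates
$$T=Y_{11}+Y_{22},\qquad W=Y_{11}-Y_{22}+2iY_{12},\qquad P=Y_{13}+iY_{23},\qquad R=Y_{33}.$$
Identify $\mathbb R^3$ with $\mathbb C\times\mathbb R$. For $w=(u,\gamma)$,
$$\langle w,Yw\rangle=\tfrac12T|u|^2+\tfrac12\operatorname{Re}(\bar u^2W)+2\gamma\operatorname{Re}(\bar uP)+\gamma^2R.\tag{6.1}$$

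Let $\beta\in\{-3,3\}$. For $\tau>0$ define $Y(\tau)$ by
$$T=\tau,\qquad W=\frac{\tau^{1+2i}}{1+2i},\qquad P=\frac{\tau^{\beta+i}}{\beta+i},\qquad R=\frac{\tau^{2\beta-1}}{2\beta-1}.$$
Then $Y'(\tau)=\eta\eta^{\mathsf T}$, where $\eta=(\tau^i,\tau^{\beta-1})$. The vectors $\eta$, $w_1=(i\tau^i,0)$, and $w_2=(\tau^i,-\tau^{1-\beta})$ are pairwise orthogonal. The matrix
$$S(\tau)=w_1w_1^{\mathsf T}+2w_2w_2^{\mathsf T}$$
has kernel $\mathbb R\eta$, and its other eigenvalues are $1$ and $2+2\tau^{2-2\beta}$.

On the set $\{T>0\}$ define $\zeta=(\beta+i)T^{-\beta}P$ and
$$h=\tfrac12\operatorname{Re}(\bar\zeta^2W)-\frac{1+2\beta}{10}\,T|\zeta|^2+2T^{2-2\beta}R+\kappa T,\qquad\kappa=\frac\beta5-\frac2{2\beta-1}.$$

**Lemma 6.1.** *For all $\tau>0$ we have $h(Y(\tau))=0$ and $\nabla h(Y(\tau))=S(\tau)$.*

*Proof.* On the curve, $\zeta=\tau^i$ and $\bar\zeta^2W=\tau(1-2i)/5$. Hence
$$h=\tau\Bigl(\frac1{10}-\frac{1+2\beta}{10}+\frac2{2\beta-1}+\kappa\Bigr)=0.$$
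By (6.1), for any symmetric variation $dY$,
$$\langle S,dY\rangle=\tfrac32\,dT+\tfrac12\operatorname{Re}(\bar\zeta^2dW)-4\tau^{1-\beta}\operatorname{Re}(\bar\zeta\,dP)+2\tau^{2-2\beta}dR.\tag{6.2}$$

First suppose $dT=0$, and put $\chi=dP/P$. Then $d\zeta=\zeta\chi$, and
$$dh=\tfrac12\operatorname{Re}(\bar\zeta^2dW)+\frac\tau5\operatorname{Re}\bigl((1+2i)\chi\bigr)-\frac{(1+2\beta)\tau}5\operatorname{Re}\chi+2\tau^{2-2\beta}dR.$$
Since $\beta^2+1=10$ and $\bar\zeta P=\tau^\beta/(\beta+i)$, the two middle terms add up to
$$-\frac{2\tau}5\operatorname{Re}\bigl((\beta-i)\chi\bigr)=-4\tau\operatorname{Re}\frac{\chi}{\beta+i}=-4\tau^{1-\beta}\operatorname{Re}(\bar\zeta\,dP).$$
So $dh$ agrees with (6.2) on the hyperplane $dT=0$. Both linear forms also vanish on $Y'(\tau)=\eta\eta^{\mathsf T}$, which has $dT=1$. They are therefore equal. ∎

Let $\tau\to\infty$ if $\beta=-3$, and $\tau\to0$ if $\beta=3$. Then $P/\tau$ and $R/\tau$ tend to zero, while $T/\tau=1$ and $W/\tau=\tau^{2i}/(1+2i)$. So the accumulation points of $Y(\tau)/\tau$ form a circle.

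### 6.2 Counterexamples at infinity and at a critical point

*Proof of Theorem 1.4.* Each function below is defined on block diagonal symmetric matrices. We extend it to all square matrices by composing with the orthogonal projection onto that subspace. Its gradient is then block diagonal and symmetric.

Put $a(\tau)=\operatorname{tr}Y(\tau)$ and $A(\tau)=a(\tau)I-2Y(\tau)$. Then
$$a'=|\eta|^2,\qquad A'=|\eta|^2\mathcal R,\qquad\mathcal R=I-2|\eta|^{-2}\eta\eta^{\mathsf T}.$$
The reflection $\mathcal R$ is the polar factor of $S-\nu I$ for every $\nu\in(0,1)$.

**Part (i).** Take $\beta=-3$ and $\tau\ge2$. Then $h-\kappa T$ is a homogeneous polynomial of degree $9$, and so is
$$H(Y,u)=h(Y)+\kappa(u^8-1)T.$$
Note that $H(\cdot,1)=h$.

*Spectral norm.* On $5\times5$ matrices $X=\operatorname{diag}(x_0,x_1,A)$ put $u=x_0-x_1$, $Y=\frac12(x_0I-A)$, and
$$q=K(x_0+x_1)^9-2H(Y,u)+u^8\operatorname{tr}Y.$$
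Consider the curve $X(\tau)=\operatorname{diag}(a(\tau),a(\tau)-1,A(\tau))$. On it we have $u=1$, $Y=Y(\tau)$, $x_0+x_1\ge\tau$, and $|X|=O(\tau)$. By Lemma 6.1,
$$\nabla_Aq=S-\tfrac12I.$$
Both $\partial_{x_0}q$ and $\partial_{x_1}q$ equal $9K(x_0+x_1)^8+O(\tau^8)$, with an error term independent of $K$. For large $K$ they are positive. Then $\nabla q(X(\tau))$ is invertible, with polar factor
$$\operatorname{diag}(1,1,\mathcal R)=X'(\tau)/|\eta|^2.$$

*Nuclear norm.* On $4\times4$ matrices $X=\operatorname{diag}(u,Y)$ put
$$q=K(\operatorname{tr}Y)^9-H(Y,u),$$
and consider $X(\tau)=\operatorname{diag}(1,Y(\tau))$. Along this curve,
$$\nabla q=\operatorname{diag}\bigl(-8\kappa\tau,\ 9Ka^8I-S\bigr).$$
We have $a\ge\tau/2$, and the eigenvalues of $S$ lie in $[0,4\tau^8]$. For large $K$, the largest singular value of $\nabla q$ is therefore simple. It is the positive eigenvalue belonging to the vector $(0,\eta)$, and $X'=\operatorname{diag}(0,\eta\eta^{\mathsf T})$.

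In both cases $X'(\tau)$ is the direction of steepest ascent of $q$, and $q(X(\tau))\to\infty$ for large $K$. So $X$ is an SD trajectory of $\exp(-q)$ along which the gradient is regular.

**Part (ii).** Take $\beta=3$ and $\tau>0$ small. Then $H=T^6h$ is a polynomial. By Lemma 6.1 it vanishes along $Y(\tau)$, with gradient $\tau^6S$. This gradient tends to zero as $\tau\to0$, and $a/\tau\to1$.

*Spectral norm.* On $4\times4$ matrices $X=\operatorname{diag}(x_0,A)$ put $Y=\frac12(x_0I-A)$ and
$$q=x_0-2H(Y)+\tfrac17(\operatorname{tr}Y)^7.$$
Along $X(\tau)=\operatorname{diag}(a(\tau),A(\tau))$ we have
$$\partial_{x_0}q\to1,\qquad\nabla_Aq=\tau^6S-\tfrac12a^6I.$$
For small $\tau$ the gradient is thus invertible, with polar factor $\operatorname{diag}(1,\mathcal R)=X'/|\eta|^2$.

*Nuclear norm.* On $3\times3$ matrices put $q=\operatorname{tr}Y-H(Y)$, and let $X(\tau)=Y(\tau)$. Then $\nabla q=I-\tau^6S$ along the curve. For small $\tau$ its largest singular value is the simple eigenvalue $1$, with eigenvector $\eta$.

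In both cases $q(0)=0$ and $q(X(\tau))>0$. The polynomial $F=q^2$ has a critical point at $0$, and along the curve its gradient is a positive multiple of $\nabla q$. Traversed with decreasing $\tau$, the curve $X$ is an SD trajectory of $F$ that converges to $0$, and the gradient is regular along it.

In all four examples, $X(\tau)/\tau$ differs by $o(1)$ from an injective affine function of $\tau^{2i}$ that has constant nonzero Frobenius norm and parametrizes a circle. Hence the accumulation points of $X/|X|$ form a circle. ∎
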